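\documentclass[]{amsart}

\usepackage{amssymb,amsthm,mathtools,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\BMO}{\mathrm{BMO}}

\title[Sharp exponential integrability of Riesz transforms]{Sharp exponential integrability of Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the vector of Riesz transforms satisfies
$$
    |\{x\in\R^n:|R\chi_E(x)|>t\}|\geq c\,|E|\,e^{-Ct^2},\qquad t\geq0,
$$
for every set $E\subset\R^n$ of finite measure, where $c,C>0$ depend only on $n$. For $n\geq2$ the Gaussian rate is optimal, in contrast to the exponential rate given by the Stein--Weiss formula on the line. We also prove a local version: If an integrable function $f$ takes exactly the two values $0$ and $1$ on a ball, then $\exp(C|Rf|^2)$ is not integrable on that ball. Finally, we show that for $n\geq2$ a gap in the essential range forces no growth at all: There are functions with bounded Riesz transforms that lie within any prescribed uniform distance of a nontrivial indicator function.
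\end{abstract}

\maketitle

\section{Introduction}

A jump of a function $f$ on the unit circle $\T$ produces a logarithmic singularity of its conjugate function $\tilde f$. In 1929, Zygmund \cite{Zyg} showed that, as far as integrability is concerned, a bounded function can do no worse: If $f$ is real valued and $\|f\|_\infty\leq\pi/2$, then $\exp(\lambda|\tilde f|)\in L^1(\T)$ for all $\lambda<1$. Thirty years later, Stein and Weiss \cite{SW59} found that an indicator function can do no better. For the Hilbert transform $H$ and any set $E\subset\R$ of finite measure, their formula reads
\begin{equation}\label{e:SW}
    |\{x\in\R:|H\chi_E(x)|>t\}|=\frac{2|E|}{\sinh\pi t},\qquad t>0.
\end{equation}
Thus, however irregular $E$ may be, its singularities cannot cancel each other.

The nonintegrability expressed by \eqref{e:SW} does not require the function to be two-valued. Gissy, Miihkinen, and Virtanen \cite{GMV} proved that
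\begin{equation}\label{e:gap}
    \exp(\tilde f)\notin L^1(\T)
\end{equation}
for every bounded real function $f$ that omits an open interval of length $\pi$ and takes values on both sides of it on sets of positive measure. Recently, Norrbo and Virtanen \cite{NV} extended this gap theorem to integrable $f$, to general convex functions in place of the exponential, and to arcs. Their paper also describes the earlier local results of Clancey and Shargorodsky and the connection with Toeplitz operators. These arguments all rely on complex analysis.

In $n$ variables, the conjugate function is replaced by the vector $Rf=(R_1f,\dots,R_nf)$ of Riesz transforms \cite{SW60}. Upper estimates carry over remarkably well. Each $R_j$ has the same $L^p$ norm as $H$ \cite{IM}, the weak-type constant of $R$ is bounded independently of $n$ \cite{OSS}, and the classical estimate
\begin{equation}\label{e:upper}
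    |\{x\in\R^n:|R\chi_E(x)|>t\}|\leq C|E|e^{-ct},\qquad t\geq1,
\end{equation}
has the correct order when $E$ is a ball. Much less is known in the opposite direction. Ba\~nuelos \cite[Section~4]{Ban} gives estimates of Stein--Weiss type for martingale transforms that represent $R_j$ in odd dimensions, and points out that they do not pass directly to $R_j$. We know of no earlier result showing even that $R\chi_E$ is unbounded for every $E\subset\R^2$ with $0<|E|<\infty$. It is therefore natural to ask which lower bound takes the place of \eqref{e:SW} when $n\geq2$, and whether the gap theorem survives.

We settle both questions. First, our global result, Theorem~\ref{thm:global} on the torus and Corollary~\ref{cor:global} on $\R^n$, states that
\begin{equation}\label{e:main}
    |\{x\in\R^n:|R\chi_E(x)|>t\}|\geq c|E|e^{-Ct^2},\qquad t\geq0,
\end{equation}
for every set of finite measure. The square in the exponent is not a defect of the proof. By Theorem~\ref{thm:sharp}, if $n\geq2$ and $0<\lambda<\pi^2/2$, then every set of finite measure can be changed on a set of arbitrarily small measure so that
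$$
    \int_{\R^n}\bigl(\exp(\lambda|R\chi_E|^2)-1\bigr)\,dx<\infty.
$$
Hence the tail of $R\chi_E$ always lies between a Gaussian and an exponential, and both extremes occur. In terms of moments,
$$
    \inf_{0<|E|<\infty}\frac{\|R\chi_E\|_p}{|E|^{1/p}}\asymp_n\sqrt p,\qquad p\geq2,\quad n\geq2,
$$
while the same quantity is comparable to $p$ when $n=1$.

Second, the Gaussian obstruction is local. Theorem~\ref{thm:local} provides a constant $\lambda_n$ such that, if $f\in L^1(\R^n)$ takes exactly two values $\alpha<\beta$ on a ball $B$, then
$$
    \exp\left(\lambda_n\frac{|Rf|^2}{(\beta-\alpha)^2}\right)\notin L^1(B).
$$
Nothing is assumed about the interface between the two values. Since $f$ and $Rf$ are, up to sign, the normal and tangential parts of a harmonic gradient, this says in particular that the solution of the Neumann problem in a half-space is never Lipschitz near a boundary ball on which the data take exactly two values.

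Finally, the gap theorem fails completely for $n\geq2$. Given $\epsilon>0$, Theorem~\ref{thm:gap} produces a bounded set $E$ of positive measure and a compactly supported function $f$ such that
$$
    \|f-\chi_E\|_\infty\leq\epsilon\qquad\text{and}\qquad Rf\in L^\infty(\R^n).
$$
A multiple of $f$ has a gap of any prescribed width. So \eqref{e:SW} and \eqref{e:gap}, which describe a single phenomenon in one variable, part ways in several variables.

The global proof rests on Proposition~\ref{prop:key}. It says that when a small amount of mass is swept from the complement of $E$ onto $E$, the mean of $|R\chi_E|^2$ with respect to that mass increases by a fixed amount, up to an error term. By symmetry, the same happens in the opposite direction. We make the error term small by replacing $\chi_E$ with the minimizer of a convex functional, and we arrive at a differential inequality for the minimal value. Several tools are borrowed. The sweeping is partial balayage \cite{GS}. Its version for $(-\Delta)^{1/2}$, together with the vanishing of the gradient on the contact set, is the basis of the weak-type estimate of Ouyang, Spector, and Stockdale \cite{OSS}. The idea of bounding Riesz transforms from below by combining an extremal problem with the maximum principle is due to Eiderman, Nazarov, and Volberg \cite{ENV}. The two constructions add rapidly oscillating corrections, as in convex integration \cite{MS}, in Wolff's examples of harmonic gradients \cite{Wolff}, and in the correction theorem for indicator functions of \cite{KP}.

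Section~\ref{sec:prelim} collects notation and the known results that we use. The global and local theorems are proved in Sections~\ref{sec:global} and~\ref{sec:local}. Section~\ref{sec:sharp} shows that the Gaussian bound is sharp, and Section~\ref{sec:gap} deals with general gaps. The last two sections are independent of the two preceding ones.

\section{Preliminaries}\label{sec:prelim}

Scalar functions are real valued, $|E|$ is the Lebesgue measure of $E$, and $u^\pm=\max\{\pm u,0\}$. Unless otherwise stated, $c$ and $C$, with or without subscripts, are positive constants depending only on $n$. We write $\T^n=\R^n/\Z^n$ and denote the distance on $\T^n$ by $d(x,y)$.

On both $\R^n$ and $\T^n$, let $\Lambda=(-\Delta)^{1/2}$ and let $R$ be the Fourier multiplier with symbol $-i\xi/|\xi|$. On $\T^n$ it annihilates constants. Then
$$
    R\Lambda=-\nabla,\qquad \operatorname{div}R=\Lambda,\qquad \|Rf\|_2\leq\|f\|_2.
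$$
Each $R_j$ is antisymmetric, bounded on $L^p$ for $1<p<\infty$, and bounded from $L^\infty$ to $\BMO$. The kernel of $R$ on $\R^n$ is $c_nx/|x|^{n+1}$, and on $[-3/4,3/4]^n$ the periodic kernel differs from it by a bounded function. If $\psi\in C^{1,1/2}(\T^n)$ and $\nabla\psi(x)=0$, then
\begin{equation}\label{e:Lambda}
    \Lambda\psi(x)=c_n\int_{\R^n}\frac{\psi(x)-\psi(y)}{|x-y|^{n+1}}\,dy.
\end{equation}

The commutator theorem of Coifman, Rochberg, and Weiss \cite{CRW} states that $\|bR_jv-R_j(bv)\|_2\leq C\|b\|_{\BMO}\|v\|_2$. By the comparison of kernels above, it also holds on $\T^n$. Taking $b=R_jg$ and using antisymmetry, we obtain for bounded $g,u,v$
\begin{equation}\label{e:CRW}
    \left|\int_{\T^n}Rg\cdot(u\,Rv+v\,Ru)\right|\leq C\|g\|_\infty\|u\|_2\|v\|_2.
\end{equation}

We also need the regularity theorem for the Signorini problem \cite{AC}; see also \cite[Chapter~9]{PSU}. Here $B_r^+=\{(x,t)\in\R^n\times\,]0,\infty[\,:|x|^2+t^2<r^2\}$.

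\begin{thm}\label{thm:signorini}
Suppose that $v\in H^1(B_1^+)$ is nonnegative on $\{t=0\}$ and minimizes the Dirichlet integral among all such functions with the same values on the spherical part of the boundary. Then
$$
    \|v\|_{C^{1,1/2}(\overline{B_{1/2}^+})}\leq C\|v\|_{L^2(B_1^+)}.
$$
\end{thm}

Finally, if $h(x)=\int e^{ix\cdot\xi}\,d\rho(\xi)$ for a finite complex measure $\rho$ on $\R^n$, we define $Rh$ by inserting the symbol under the integral sign, ignoring any atom at the origin. For a plane wave $h(x)=\zeta(\nu\cdot x)$ with $|\nu|=1$, this gives $Rh(x)=\nu\,(H\zeta)(\nu\cdot x)$. The following standard fact allows us to localize such functions.

\begin{lem}\label{lem:osc}
Let $h$ be as above with $\rho(\{0\})=0$, and let $a\in C_c^\infty(\R^n)$ and $x_0\in\R^n$. Write $h_N(x)=h(N(x-x_0))$. Then $R(ah_N)-a\,(Rh)_N\to0$ uniformly on $\R^n$ as $N\to\infty$.
\end{lem}

\begin{proof}
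The difference is bounded by
$$
    C\iint|\hat a(\eta)|\left|\frac{\eta+N\xi}{|\eta+N\xi|}-\frac{\xi}{|\xi|}\right|d\eta\,d|\rho|(\xi),
$$
which tends to zero by dominated convergence.
\end{proof}

\section{Global results}\label{sec:global}

In this section, integrals are taken over $\T^n$ unless otherwise indicated. We start with a form of the maximum principle.

\begin{lem}\label{lem:max}
Let $g$ be H\"older continuous on $\T^n$, and let $\theta\in C^1(\T^n)$ satisfy $\theta\geq0$ and $\theta g=0$. Then
$$
    \int\Bigl(|Rg|^2-\frac{g^2}{n}\Bigr)\Lambda\theta\leq0.
$$
\end{lem}

\begin{proof}
Let $X=e^{-t\Lambda}g$ and $Y=e^{-t\Lambda}Rg$ be the Poisson extensions. They are bounded and continuous for $t\geq0$, and they satisfy $\partial_tY=\nabla_xX$ and $\partial_tX=-\operatorname{div}_xY$. Hence
$$
    |\nabla_{x,t}Y|^2\geq|\partial_tY|^2+\sum_j(\partial_jY_j)^2\geq|\nabla_xX|^2+\frac1n(\partial_tX)^2,
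$$
so $S=|Y|^2-X^2/n$ is subharmonic. Writing $S_0=S(\cdot,0)$, we conclude that $S(\cdot,t)\leq e^{-t\Lambda}S_0$.

On the open set $\Omega=\{\theta>0\}$ we have $g=0$. Therefore $X$ and $Y$ are smooth up to $\Omega\times\{0\}$, and $X=0$ and $\partial_tY=\nabla_xX=0$ there. Thus $\partial_tS=0$ on $\Omega\times\{0\}$. For nonnegative $\varphi\in C_c^\infty(\Omega)$, it follows that
$$
    -\int S_0\Lambda\varphi=\lim_{t\to0^+}\int\varphi\,\frac{e^{-t\Lambda}S_0-S_0}{t}\geq\lim_{t\to0^+}\int\varphi\,\frac{S(\cdot,t)-S_0}{t}=0.
$$
Mollifying $(\theta-\epsilon)^+$ shows that $\theta$ is a limit of such functions $\varphi$ in the Sobolev space $H^1$, and the lemma follows.
\end{proof}

Next we remove mass from a function $g$ by sweeping a growing multiple of a source $\sigma$ onto it. The function $g_\tau$ below is what remains of $g$ at time $\tau$.

\begin{lem}\label{lem:flow}
Let $g$ and $\sigma$ be nonnegative trigonometric polynomials with $\int\sigma<\int g$. There are functions $\psi_\tau\geq0$, $0\leq\tau\leq1$, with $\psi_0=0$, such that
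\begin{equation}\label{e:obstacle}
    g_\tau:=g-\tau\sigma+\Lambda\psi_\tau\geq0\qquad\text{and}\qquad g_\tau\psi_\tau=0.
\end{equation}
The families $\psi_\tau$ and $g_\tau$ are bounded in $C^{1,1/2}$ and $C^{1/2}$, respectively. Moreover, for $\tau<\tau'$,
\begin{equation}\label{e:monotone}
    \psi_\tau\leq\psi_{\tau'}\qquad\text{and}\qquad g_{\tau'}\leq\bigl(g_\tau-(\tau'-\tau)\sigma\bigr)^+.
\end{equation}
\end{lem}

\begin{proof}
Put $b=g-\tau\sigma$ and minimize $\frac12\|\Lambda^{1/2}\psi\|_2^2+\int b\psi$ over nonnegative $\psi\in H^{1/2}(\T^n)$. The functional is at least
$$
    \frac12\|\Lambda^{1/2}\psi\|_2^2-\|b\|_2\|\Lambda^{1/2}\psi\|_2+\int(g-\sigma)\int\psi.
$$
So a minimizer $\psi_\tau$ exists, its $H^{1/2}$ norm is bounded uniformly in $\tau$, and $\psi_0=0$. The variational inequality gives $g_\tau\geq0$ as a distribution and $\langle g_\tau,\psi_\tau\rangle=0$.

Since $b$ is a trigonometric polynomial, $\Lambda^{-1}\sinh(t\Lambda)b$ is an entire harmonic function of $(x,t)$, the constant term of $b$ being multiplied by $t$. Its value at $t=0$ is zero, and its $t$-derivative there is $b$. The function $v=e^{-t\Lambda}\psi_\tau-\Lambda^{-1}\sinh(t\Lambda)b$ has boundary values $\psi_\tau$ and satisfies
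$$
    \iint_{t>0}\nabla v\cdot\nabla\varphi=\langle g_\tau,\varphi(\cdot,0)\rangle\geq0
$$
whenever $\varphi\in H^1$ has bounded support and $\psi_\tau+\varphi(\cdot,0)\geq0$. Hence Theorem~\ref{thm:signorini} applies to $v$ on every half-ball of radius $1/4$. Since $g_\tau=-\partial_tv(\cdot,0)$, this gives the H\"older bounds, and \eqref{e:obstacle} holds pointwise.

Let $\theta=\psi_{\tau'}-\psi_\tau$, so that $\Lambda\theta=g_{\tau'}-g_\tau+(\tau'-\tau)\sigma$. Suppose that $\theta$ has a negative minimum at $x$. Then $\psi_\tau(x)>0$, so $g_\tau(x)=0$ and $\Lambda\theta(x)\geq0$. By \eqref{e:Lambda}, $\theta$ is constant. But then $\psi_\tau>0$ and $g_\tau=0$ everywhere, although $\int g_\tau=\int b>0$. Thus $\theta\geq0$. At a point where $g_{\tau'}>0$ we have $\theta=0$, and hence $\Lambda\theta\leq0$. This is the second inequality in \eqref{e:monotone}.
\end{proof}

The following proposition is the main step. The gain comes from the term $g^2/(3n)$ in \eqref{e:key}.

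\begin{prop}\label{prop:key}
Let $0\leq g\leq1$ be measurable on $\T^n$, and let $\sigma\in L^4(\T^n)$ be nonnegative with $a:=\int\sigma<\int g$. There are functions $0\leq\mu\leq g$ and $0\leq\psi\in H^1(\T^n)$ with $\Lambda\psi=\sigma-\mu$, and hence $\int\mu=a$, such that
\begin{equation}\label{e:travel}
    \iint\frac{(g-\mu)(x)\,\psi(y)}{d(x,y)^{n+1}}\,dx\,dy\leq Ca
\end{equation}
and
\begin{equation}\label{e:key}
    \int(\mu-\sigma)\Bigl(|Rg|^2-\frac{g^2}{3n}\Bigr)\geq-2\int\sigma\,Rg\cdot R\mu-C\bigl(\sqrt a\,\|\sigma\|_2+\|\sigma\|_2^2\bigr).
\end{equation}
\end{prop}

\begin{proof}
Write $Y=Rg$. Suppose first that $g$ and $\sigma$ are trigonometric polynomials. In the notation of Lemma~\ref{lem:flow}, take $\psi=\psi_1$ and $\mu=g-g_1$. Then $\Lambda\psi=\sigma-\mu$, and \eqref{e:monotone} gives
\begin{equation}\label{e:mu}
    \min\{\sigma,g\}\leq\mu\leq g.
\end{equation}
Where $g-\mu>0$, we have $\psi=0$, so \eqref{e:Lambda} yields
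$$
    c_n\int\frac{\psi(y)}{d(x,y)^{n+1}}\,dy\leq-\Lambda\psi(x)\leq\mu(x).
$$
Multiplying by $g-\mu\leq1$ and integrating proves \eqref{e:travel}.

To prove \eqref{e:key}, let $K$ be a large integer, and set
$$
    \tau_k=\frac kK,\qquad Y_k=Rg_{\tau_k},\qquad\nu_k=g_{\tau_{k-1}}-g_{\tau_k}\geq0.
$$
Then $\sum_{k=1}^K\nu_k=\mu$, $\int\nu_k=a/K$, and $\|R\nu_k\|_2^2\leq a/K$. By \eqref{e:obstacle},
\begin{equation}\label{e:Yk}
    Y_k=Y-\tau_kR\sigma-\nabla\psi_{\tau_k}.
\end{equation}
Thus $\nu_k$ and $R\nu_k=Y_{k-1}-Y_k$ are bounded in $C^{1/2}$, and consequently
\begin{equation}\label{e:small}
    \max_k\bigl(\|\nu_k\|_\infty+\|Y_k-Y_{k-1}\|_\infty\bigr)\to0\qquad\text{as }K\to\infty.
\end{equation}
The function $\theta=\psi_{\tau_k}-\psi_{\tau_{k-1}}$ is nonnegative, vanishes where $g_{\tau_k}>0$, and satisfies $\Lambda\theta=\sigma/K-\nu_k$. Applying Lemma~\ref{lem:max} and summing over $k$, we get
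\begin{equation}\label{e:sum}
    \sum_{k=1}^K\int\nu_k\Bigl(|Y_k|^2-\frac{g_{\tau_k}^2}{n}\Bigr)\geq\frac1K\sum_{k=1}^K\int\sigma\Bigl(|Y_k|^2-\frac{g_{\tau_k}^2}{n}\Bigr).
\end{equation}
We estimate both sides in terms of $u=\sum_k\tau_{k-1}\nu_k$, which satisfies $0\leq u\leq\mu\leq1$.

Where $\nu_k>0$, the nonnegative function $\psi_{\tau_{k-1}}$ vanishes, and so does its gradient. Hence $Y_{k-1}=Y-\tau_{k-1}R\sigma$ there, by \eqref{e:Yk}. In view of \eqref{e:small}, the left side of \eqref{e:sum} is at most
$$
    \int\mu|Y|^2-2\int u\,Y\cdot R\sigma+\|\sigma\|_2^2-\int\frac{g^3-(g-\mu)^3}{3n}+o(1).
$$
On the right side we use $g_{\tau_k}\leq g$ and $|Y_k|^2\geq|Y|^2-2Y\cdot R(g-g_{\tau_k})$. Since
$$
    \frac1K\sum_{k=1}^K(g-g_{\tau_k})=\sum_{j=1}^K\frac{K-j+1}{K}\,\nu_j=\mu-u,
$$
the right side is at least
$$
    \int\sigma|Y|^2-2\int\sigma\,Y\cdot R(\mu-u)-\frac1n\int\sigma g^2.
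$$
Combining these estimates gives
\begin{equation}\label{e:almost}
\begin{split}
    \int(\mu-\sigma)|Y|^2\geq{}&\frac1n\int\Bigl(\frac{g^3-(g-\mu)^3}{3}-\sigma g^2\Bigr)-2\int\sigma\,Y\cdot R\mu\\
    &+2\int Y\cdot(u\,R\sigma+\sigma\,Ru)-\|\sigma\|_2^2-o(1).
\end{split}
\end{equation}
As $\|u\|_2^2\leq a$, the term containing $u$ is at least $-C\sqrt a\,\|\sigma\|_2$ by \eqref{e:CRW}. We claim that, pointwise,
\begin{equation}\label{e:cubic}
    \frac{g^3-(g-\mu)^3}{3}-\sigma g^2\geq\frac{g^2}{3}(\mu-\sigma)-\sigma\mu.
\end{equation}
The difference of the two sides is a concave function of $\mu\in[0,g]$. It equals $\sigma g(1-2g/3)\geq0$ at $\mu=g$, and $\sigma^2(1-g+\sigma/3)\geq0$ at $\mu=\sigma$. So \eqref{e:cubic} follows from \eqref{e:mu}. Since $\int\sigma\mu\leq\sqrt a\,\|\sigma\|_2$, letting $K\to\infty$ in \eqref{e:almost} proves \eqref{e:key}.

In the general case, let $g^j$ and $\sigma^j$ be the Fej\'er means of $g$ and $\sigma$. They satisfy the hypotheses with the same integrals, and they converge in $L^4$. Let $\mu^j$ and $\psi^j$ be the functions just constructed. The norms $\|\nabla\psi^j\|_2=\|\sigma^j-\mu^j\|_2$ are bounded. So are the integrals $\int\psi^j$, by \eqref{e:travel} and the fact that $\int(g^j-\mu^j)=\int g-a>0$. Along a subsequence, $\mu^j\to\mu$ weakly in $L^2$, and $\psi^j\to\psi$ weakly in $H^1$ and strongly in $L^2$. We obtain \eqref{e:travel} in the limit by truncating the kernel. We obtain \eqref{e:key} because $|Rg^j|^2$, $(g^j)^2$, and $\sigma^jRg^j$ converge strongly in $L^2$.
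\end{proof}

To control the first term on the right of \eqref{e:key}, we choose $g$ by minimization. Given a measurable function $0\leq h\leq1$ and $V\in C^\infty(\T^n)$, define for $s\in\R$
\begin{equation}\label{e:N}
    \cN(s)=\min_{0\leq g\leq1}\left\{\frac12\int\bigl((|Rg|^2-V-s)^+\bigr)^2+\frac1{24n}\|g-h\|_1\right\}.
\end{equation}
The functional is jointly convex in $(g,s)$ and continuous on $L^4\times\R$. Hence the minimum is attained, and $\cN$ is convex and decreasing. In particular, $\cN$ is locally absolutely continuous. The weight $V$ will be needed only in Section~\ref{sec:local}.

\begin{lem}\label{lem:ode}
Suppose that $\cN$ is differentiable at $s$. Let $g$ be a minimizer in \eqref{e:N}, and put
$$
    w=|Rg|^2-V-s,\qquad T=\{0<h<1\},\qquad g^{(1)}=g,\qquad g^{(2)}=1-g.
$$
Suppose that $0<a\leq-\cN'(s)$ and $a<\int g^{(i)}$ for $i=1,2$. Then there are functions $0\leq\mu_i\leq g^{(i)}$ and $\psi_i\geq0$ such that $\int\mu_i=a$, the triples $(g^{(i)},\mu_i,\psi_i)$ satisfy \eqref{e:travel}, and
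\begin{equation}\label{e:ode}
    a\leq C_1\Bigl(\cN(s)+|T\cap\{w>-1\}|+\int(\psi_1+\psi_2)(-\Lambda V)^+\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Write $\cN$ for $\cN(s)$. With $g$ fixed, the functional is a differentiable function of the level, which majorizes the minimal value and agrees with it at $s$. Therefore $-\cN'(s)=\int w^+$. Let $\sigma=\vartheta w^+$, where $\vartheta\in\,]0,1]$ is chosen so that $\int\sigma=a$. Then $\|\sigma\|_2^2\leq2\cN$. Let $\mu_i$ and $\psi_i$ be given by Proposition~\ref{prop:key} for $g^{(i)}$ and $\sigma$.

The functions $g-\epsilon\mu_1$ and $g+\epsilon\mu_2$ are competitors in \eqref{e:N} for $0<\epsilon<1$. Letting $\epsilon\to0^+$ and noting that $Rg^{(2)}=-Rg$, we find
$$
    2\int\sigma\,Rg^{(i)}\cdot R\mu_i\leq\frac{\vartheta a}{24n}\leq\frac a{24n},\qquad i=1,2.
$$
Put $\nu=\mu_1+\mu_2\leq1$ and $D=\sum_i\mu_i\bigl(1-(g^{(i)})^2\bigr)$. Since $g^2+(1-g)^2\leq1$,
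$$
    \sum_i\int(\mu_i-\sigma)(g^{(i)})^2\geq a-\int D.
$$
Adding the two instances of \eqref{e:key}, we therefore obtain
\begin{equation}\label{e:lower}
    \int(\nu-2\sigma)|Rg|^2\geq\frac a{4n}-\int D-C\bigl(\sqrt{a\cN}+\cN\bigr).
\end{equation}
On the other hand, $|Rg|^2=w+V+s$, $\nu-2\sigma=-\Lambda(\psi_1+\psi_2)$, $\sigma w\geq0$, and $\int\nu w^+\leq2\sqrt{a\cN}$. Hence
\begin{equation}\label{e:above}
    \int(\nu-2\sigma)|Rg|^2\leq2\sqrt{a\cN}-\int\nu w^-+\int(\psi_1+\psi_2)(-\Lambda V)^+.
\end{equation}
Finally, $D\leq\nu\leq1$ everywhere, and $D\leq3g(1-g)\leq3|g-h|$ outside $T$. Thus
$$
    \int D\leq72n\,\cN+\int\nu w^-+|T\cap\{w>-1\}|.
$$
When this is combined with \eqref{e:lower} and \eqref{e:above}, the terms $\int\nu w^-$ cancel. Estimating $C\sqrt{a\cN}\leq a/(8n)+C'\cN$ gives \eqref{e:ode}.
\end{proof}

\begin{thm}\label{thm:global}
Let $E\subset\T^n$ be measurable, and let $v=\min\{|E|,1-|E|\}$. Then
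\begin{equation}\label{e:thm:global}
    |\{x\in\T^n:|R\chi_E(x)|>t\}|\geq c\,v\,e^{-Ct^2},\qquad t\geq0.
\end{equation}
Moreover, for every measurable function $0\leq f\leq1$ and every $s\geq0$,
\begin{equation}\label{e:stable}
    \int\bigl((|Rf|^2-s)^+\bigr)^2+\|f-\chi_E\|_1\geq c\,v\,e^{-Cs}.
\end{equation}
\end{thm}

\begin{proof}
We may assume that $v>0$. Take $h=\chi_E$ and $V=0$ in \eqref{e:N}, and let $c_1=1/(100n+8C_1)$. Suppose that $\cN(s)\leq c_1v$ and that $\cN'(s)$ exists and is negative. A minimizer satisfies $\|g-\chi_E\|_1\leq v/4$, so Lemma~\ref{lem:ode} applies with $a=\min\{-\cN'(s),v/4\}$. It gives $a\leq C_1\cN(s)<v/4$. Hence
$$
    -\cN'(s)\leq C_1\cN(s)\qquad\text{for a.e. $s$ such that }\cN(s)\leq c_1v.
$$
Since $\cN(-1)\geq1/2>c_1v$, the decreasing function $\cN$ can reach the value $c_1v$ only after $s=-1$. Integrating from that point on, we conclude that
$$
    \cN(s)\geq c_1v\,e^{-C_1(s+1)},\qquad s\geq-1.
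$$
This proves \eqref{e:stable}. Now take $f=\chi_E$ and $s=t^2$. Since $\|R\chi_E\|_8^8\leq Cv$, the Cauchy--Schwarz inequality gives
$$
    c\,v\,e^{-Ct^2}\leq\int_{\{|R\chi_E|>t\}}|R\chi_E|^4\leq Cv^{1/2}\,|\{|R\chi_E|>t\}|^{1/2},
$$
and \eqref{e:thm:global} follows.
\end{proof}

\begin{cor}\label{cor:global}
The estimate \eqref{e:main} holds for every set $E\subset\R^n$ of finite measure. In particular, $\|R\chi_E\|_p\geq c\sqrt p\,|E|^{1/p}$ for $p\geq2$.
\end{cor}

\begin{proof}
The estimate is invariant under dilations. If $E$ is bounded, we may therefore assume that $E\subset[-1/4,1/4]^n$, and that $|E|$ is so small that the periodic and Euclidean transforms of $\chi_E$ differ by at most $1$ on $[-1/2,1/2]^n$. Then \eqref{e:thm:global} at the level $t+1$ gives \eqref{e:main}. For general $E$, let $E_k=E\cap\{|x|<k\}$. By Chebyshev's inequality,
$$
    |\{|R\chi_E|>t\}|\geq|\{|R\chi_{E_k}|>t+1\}|-|E\setminus E_k|,
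$$
and we let $k\to\infty$. The last assertion follows by taking $t=\sqrt p$.
\end{proof}

\section{Local results}\label{sec:local}

The local theorem cannot be obtained by cutting the function off. A sharp cut creates logarithmic singularities, which are far stronger than those we are looking for, and a smooth cut destroys the property of being two-valued. We use a smooth cut and choose the weight $V$ in \eqref{e:N} so that the region of the cut becomes negligible. The weight is centered at a point near which both values are present at every scale.

\begin{lem}\label{lem:cubes}
Let $B$ be an open ball with $0<|E\cap B|<|B|$. There are closed cubes $Q_0\supset Q_1\supset\cdots$ with side lengths $\ell_j=2^{-j}\ell_0$, such that $\ell_0\leq1/8$, $4Q_0\subset B$, and $|E\cap Q_j|=|Q_j|/2$ for all $j$.
\end{lem}

\begin{proof}
The density of $E$ in a cube depends continuously on the position of the cube. Sliding a small cube from a density point of $E\cap B$ to a density point of $B\setminus E$, we find $Q_0$. Among the $2^n$ dyadic children of $Q_j$, one has density at least $1/2$ and one has density at most $1/2$. Sliding between them, we find $Q_{j+1}$.
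\end{proof}

\begin{thm}\label{thm:local}
There is a constant $\lambda_n$ with the following property. Let $f\in L^1(\R^n)$, and suppose that $f\in\{\alpha,\beta\}$ a.e.\ on a ball $B$, where $\alpha<\beta$ and each value is taken on a subset of $B$ of positive measure. Then
$$
    \int_B\exp\left(\lambda_n\frac{|Rf|^2}{(\beta-\alpha)^2}\right)dx=\infty.
$$
\end{thm}

\begin{proof}
We may assume that $\beta-\alpha=1$. Suppose that the integral is finite for $\lambda_n=2\lambda$, where $\lambda$ will be chosen below. Apply Lemma~\ref{lem:cubes} to $E=\{f=\beta\}$. Let $\eta\in C_c^\infty(4Q_0)$ satisfy $0\leq\eta\leq1$ and $\eta=1$ on $2Q_0$, and put $h=\eta(f-\alpha)=\eta\chi_E$. The function
$$
    R(\eta f)(x)-\eta(x)Rf(x)=c_n\int_{\R^n}\frac{x-y}{|x-y|^{n+1}}\bigl(\eta(y)-\eta(x)\bigr)f(y)\,dy
$$
is bounded, because $f$ is bounded on $B$ and integrable outside $B$. Hence $Rh-\eta Rf$ is bounded. From now on we regard $h$ and the cubes as lying on $\T^n$, which changes $Rh$ by a bounded function on a fundamental cube. Thus
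\begin{equation}\label{e:A}
    A:=\int_{\T^n}\exp(\lambda|Rh|^2)<\infty.
\end{equation}

Let $\zeta_j$ be translated and rescaled copies of a fixed smooth function, with $\chi_{Q_j}\leq\zeta_j\leq\chi_{2Q_j}$. For a small $\epsilon>0$ and a large integer $J$, define
$$
    V=\epsilon\sum_{j=1}^J(1-\zeta_j),\qquad v=\frac{|Q_J|}{2},
$$
and let $\cN$ be given by \eqref{e:N}. Then $V\geq0$, $V=0$ on $Q_J$, and $V=\epsilon J$ on $T=\{0<h<1\}$. It follows that
\begin{equation}\label{e:ends}
    \cN(-1)\geq v\qquad\text{and}\qquad\cN(s)\leq\lambda^{-2}Ae^{-\lambda s},
\end{equation}
where the second bound comes from the competitor $g=h$. Moreover, $\Lambda\zeta_j\leq C/\ell_j$ everywhere and $\Lambda\zeta_j\leq0$ outside $2Q_j$. Summing a geometric series, we get
\begin{equation}\label{e:LambdaV}
    (-\Lambda V)^+\leq C\epsilon\max_{1\leq j\leq J}\ell_j^{-1}\chi_{2Q_j}.
\end{equation}

Suppose that $\cN(s)\leq v/(100n)$ and that $\cN'(s)$ exists and is negative. Then a minimizer satisfies $\|g-h\|_1\leq v/4$, and Lemma~\ref{lem:ode} applies with $a=\min\{-\cN'(s),v/4\}$. We estimate the last two terms in \eqref{e:ode}.

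For $i=1,2$ and $j\leq J$, the choice of the cubes gives
$$
    \int_{Q_j}(g^{(i)}-\mu_i)\geq\frac{|Q_j|}2-\frac v2\geq\frac{|Q_j|}4.
$$
Therefore, for $y\in2Q_j$,
$$
    \ell_j^{-1}\leq C\int_{\T^n}\frac{(g^{(i)}-\mu_i)(x)}{d(x,y)^{n+1}}\,dx.
$$
By \eqref{e:LambdaV} and \eqref{e:travel}, we obtain $\int(\psi_1+\psi_2)(-\Lambda V)^+\leq C_2\epsilon a$. We fix $\epsilon=1/(2C_1C_2)$, so that this term is absorbed by the left side of \eqref{e:ode}.

On $T\cap\{w>-1\}$ we have $|Rg|^2>\epsilon J+s-1$. So at each point of this set, either $|R(g-h)|>1$ or $|Rh|^2>(\epsilon J+s-3)/2$. The first alternative holds on a set of measure at most $\|g-h\|_2^2\leq24n\,\cN(s)$, and the second is controlled by \eqref{e:A}. Altogether,
\begin{equation}\label{e:local-ode}
    \min\{-\cN'(s),v/4\}\leq C_3\bigl(\cN(s)+Ae^{-\lambda(\epsilon J+s-3)/2}\bigr).
\end{equation}

The constants $\epsilon$ and $C_3$ depend only on $n$. Choose $\lambda>2C_3$ such that $\lambda\epsilon>2n\log2$. Since $v=2^{-nJ-1}|Q_0|$, we then have
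\begin{equation}\label{e:J}
    e^{-\lambda\epsilon J/2}=o(v)\qquad\text{as }J\to\infty.
\end{equation}
Let $c_2=1/(100n+10C_3)$. By \eqref{e:ends}, there is $s_0\geq-1$ with $\cN(s_0)=c_2v$. If $J$ is large and $s\geq s_0$, then the right side of \eqref{e:local-ode} is less than $v/4$, so it bounds $-\cN'(s)$ for a.e.\ such $s$. Multiply this inequality by $e^{C_3s}$ and integrate over $[s_0,\infty[$. As $e^{C_3s}\cN(s)\to0$ by \eqref{e:ends}, we obtain
$$
    c_2e^{-C_3}v\leq e^{C_3s_0}\cN(s_0)\leq C_3Ae^{-\lambda\epsilon J/2}\int_{-1}^\infty e^{C_3s-\lambda(s-3)/2}\,ds.
$$
The last integral is finite and independent of $J$, which contradicts \eqref{e:J}.
\end{proof}

\section{Sharpness of the Gaussian bound}\label{sec:sharp}

A rapid oscillation of $f$ in the direction $\xi$ changes $Rf$ by a multiple of $\xi$. When $n\geq2$, we can take $\xi$ perpendicular to $Rf$, and then $|Rf|^2$ changes only to second order in the amplitude. This leads to the following correction theorem.

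\begin{thm}\label{thm:sharp}
Let $n\geq2$, $0<\lambda<\pi^2/2$, and $\epsilon>0$. For every set $E_0\subset\R^n$ of finite measure, there is a bounded set $E$ such that $|E\triangle E_0|<\epsilon$ and
$$
    \int_{\R^n}\bigl(\exp(\lambda|R\chi_E|^2)-1\bigr)\,dx<\infty.
$$
\end{thm}

\begin{proof}
Choose $\gamma$ with $\sqrt{2\lambda}<\gamma<\pi$, and put
$$
    \Phi(X,Y)=e^{\lambda|Y|^2}\cos\bigl(\gamma(X-\tfrac12)\bigr),\qquad 0\leq X\leq1,\quad Y\in\R^n.
$$
The cosine is at least $\cos(\gamma/2)>0$. By Taylor expansion, there is $a_0\in\,]0,1]$ such that
\begin{equation}\label{e:average}
    \frac1{2\pi}\int_0^{2\pi}e^{\lambda a^2\sin^2\theta}\cos(\gamma a\cos\theta)\,d\theta=1-\frac{\gamma^2-2\lambda}{4}a^2+O(a^4)\leq1
\end{equation}
for $0\leq a\leq a_0$. Choose $f_0\in C_c^\infty(\R^n)$ such that
\begin{equation}\label{e:f0}
    0\leq f_0\leq1\qquad\text{and}\qquad|\{f_0\neq\chi_{E_0}\}|<\epsilon/4.
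\end{equation}
Let $U$ be an open ball containing its support, and set $\cB(f)=\int_U\Phi(f,Rf)$.

Suppose that $f_k$ is smooth, $0\leq f_k\leq1$, and $\operatorname{supp}f_k\subset\operatorname{supp}f_0$. Given $\delta>0$, cover the support by finitely many nonoverlapping cubes $Q_i$, so small that there are unit vectors $\xi_i$ with $|\xi_i\cdot Rf_k|\leq\delta$ on $Q_i$. This is where we use $n\geq2$. Let $a_i=a_0f_k(1-f_k)\eta_i$, where the $\eta_i\in C_c^\infty(\operatorname{int}Q_i)$ take values in $[0,1]$ and are chosen so that $\sum_i\|a_i\|_2^2\geq\frac12a_0^2\|f_k(1-f_k)\|_2^2$. Define
$$
    d_k(x)=\sum_ia_i(x)\cos(N\xi_i\cdot x),\qquad f_{k+1}=f_k+d_k.
$$
Then $f_{k+1}$ has the three properties assumed of $f_k$. By Lemma~\ref{lem:osc},
$$
    Rd_k(x)=\sum_ia_i(x)\,\xi_i\sin(N\xi_i\cdot x)+o(1)
$$
uniformly as $N\to\infty$. On $Q_i$ we have $|Rf_k+a_i\xi_i\sin\theta|^2\leq|Rf_k|^2+a_i^2\sin^2\theta+2\delta$. In the addition formula for the cosine, the term with $\sin(\gamma a_i\cos\theta)$ is odd under $\theta\mapsto\pi-\theta$. So \eqref{e:average} gives
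$$
    \frac1{2\pi}\int_0^{2\pi}\Phi(f_k+a_i\cos\theta,\,Rf_k+a_i\xi_i\sin\theta)\,d\theta\leq e^{2\lambda\delta}\Phi(f_k,Rf_k).
$$
By the Riemann--Lebesgue lemma, $\lim_{N\to\infty}\cB(f_{k+1})\leq e^{2\lambda\delta}\cB(f_k)$. Also, $d_k\to0$ weakly in $L^2$ and $\|d_k\|_2^2\to\frac12\sum_i\|a_i\|_2^2$. Taking first $\delta$ small and then $N$ large, we can thus arrange that
\begin{gather*}
    \cB(f_{k+1})\leq\cB(f_k)+2^{-k},\qquad\|d_k\|_2\geq\frac{a_0}3\|f_k(1-f_k)\|_2,\\
    \max_{j\leq k}|\langle d_k,f_j\rangle|\leq2^{-k},\qquad\Bigl|\int d_k(1-2\chi_{E_0})\Bigr|\leq2^{-k-2}\epsilon.
\end{gather*}

For $l>j$,
$$
    \|f_l-f_j\|_2^2=\sum_{k=j}^{l-1}\bigl(\|d_k\|_2^2+2\langle d_k,f_k-f_j\rangle\bigr)=\sum_{k=j}^{l-1}\|d_k\|_2^2+O(2^{-j}).
$$
The left side is at most $|U|$. Hence $\sum_k\|d_k\|_2^2<\infty$, and $f_k$ converges in $L^2$. Since $\|f_k(1-f_k)\|_2\to0$, the limit is an indicator function $\chi_E$, and
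$$
    |E\triangle E_0|=\|f_0-\chi_{E_0}\|_1+\sum_{k\geq0}\int d_k(1-2\chi_{E_0})<\epsilon.
$$
By Fatou's lemma, $\cB(\chi_E)\leq\cB(f_0)+2$, so $\exp(\lambda|R\chi_E|^2)$ is integrable on $U$. Outside $U$, the function $R\chi_E$ is bounded and square integrable.
\end{proof}

For a set $E$ as in the theorem, $\|R\chi_E\|_p=O(\sqrt p)$ for $p\geq2$. Together with Corollary~\ref{cor:global}, this proves the two-sided moment estimate stated in the introduction.

\section{About general gaps}\label{sec:gap}

Throughout this section, $n\geq2$. The previous construction increases $|Rf|$ a little at every step. To keep $Rf$ bounded, we need a correction that decreases $|Rf|$ wherever the new function still takes values in the gap. It is a smoothed square wave whose fronts move back and forth, while the heights of its jumps vary slightly in step with their velocity.

\begin{lem}\label{lem:wave}
Let $0<\epsilon<1/2$ and $0<m<1$. There is a smooth doubly periodic function $h(x_1,x_2)$ with mean $m$ and values in $]-\epsilon,1+\epsilon[$, such that the set $\{\epsilon\leq h\leq1-\epsilon\}$ has density less than $1/4$ and $R_1h<0$ on this set.
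\end{lem}

\begin{proof}
In this proof $\Lambda$ acts on $2\pi$-periodic functions of one variable. Implied constants may depend on $m$ and $\epsilon$, but not on the small parameter $\delta>0$. Put
$$
    z_0=0,\qquad z_1=2\pi m,\qquad L=\frac1\pi\log\frac1\delta,\qquad F(z)=\frac1\pi\sum_{k\geq1}e^{-\delta k}\,\frac{\sin kz}{k^2}.
$$
Then $\Lambda F$ is the Poisson integral of the sawtooth function equal to $(\pi-z)/(2\pi)$ on $]0,2\pi[$. In particular, $F$ and $\Lambda F$ are $O(1)$. Also, $F'(z)=-\frac1\pi\log|1-e^{-\delta+iz}|$. Fix trigonometric polynomials $\beta_0,\beta_1$ of mean zero with $\beta_j(z_j)=1$ and $\beta_j(z_{1-j})=0$, and define
\begin{align*}
    W_0(z)&=F(z)-F(z-z_1),\\
    W_1(z)&=F(z)+F(z-z_1)-\sum_{j=0}^1\bigl(F(z_j)+F(z_j-z_1)\bigr)\beta_j(z).
\end{align*}
The function $P=m+\Lambda W_0$ is the Poisson integral, at radius $e^{-\delta}$, of the indicator of the arc $]z_0,z_1[$. Since $\Lambda W_1=O(1)$, we can fix $\eta>0$, independent of $\delta$, with $\eta\|\Lambda W_1\|_\infty<\epsilon/4$. Writing $z=y+\sqrt\delta\sin s$, set
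$$
    u(s,y)=W_0(z)+\eta\cos s\,W_1(z)+\sqrt\delta\,L\sum_{j=0}^1b_j(s)\beta_j(z),
$$
where $b_j(s)=-(-1)^j\sin s-\frac\eta4\sin2s$. Let $h_0=m+\Lambda_yu$.

If $\delta$ is small, then $|h_0(s,y)-P(z)|<\epsilon/2$. Thus $-\epsilon<h_0<1+\epsilon$. On the set $\Gamma=\{\epsilon\leq h_0\leq1-\epsilon\}$ we have $\epsilon/2\leq P(z)\leq1-\epsilon/2$, which forces $z=z_j+O(\delta)$ modulo $2\pi$ for $j=0$ or $j=1$. So $\Gamma$ has density $O(\delta)$. For such $z$,
$$
    W_0'(z)=(-1)^jL+O(1),\qquad W_1'(z)=L+O(1),\qquad W_1(z)=O(\delta L).
$$
Consequently, on $\Gamma$,
$$
    \partial_su=\sqrt\delta\,L\bigl(b_j'(s)+(-1)^j\cos s+\eta\cos^2s\bigr)+O(\sqrt\delta)=\sqrt\delta\Bigl(\frac{\eta L}2+O(1)\Bigr).
$$
Fix $\delta$ so small that $\Gamma$ has density less than $1/4$ and $\partial_su\geq\sqrt\delta$ on $\Gamma$.

Finally, let $h(x_1,x_2)=h_0(\omega x_1,x_2)$ with $\omega>0$. The Fourier series of $u$ contains only modes $e^{i(ks+ly)}$ with $l\neq0$, and $\omega^{-1}R_1h$ is obtained by multiplying them by $-ik|l|/\sqrt{\omega^2k^2+l^2}$. As $\omega\to0$, this tends to $-\partial_su$ uniformly in $(s,y)$. So any sufficiently small $\omega$ will do.
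\end{proof}

\begin{thm}\label{thm:gap}
Let $n\geq2$ and $0<\epsilon<1/2$. For every set $E_0\subset\R^n$ of finite measure, there are a bounded set $E$ and a compactly supported function $f$ such that
$$
    |E\triangle E_0|<\epsilon,\qquad\|f-\chi_E\|_\infty\leq\epsilon,\qquad Rf\in L^\infty(\R^n).
$$
\end{thm}

\begin{proof}
Let $I=[\epsilon,1-\epsilon]$. Using Lemma~\ref{lem:wave} with $\epsilon/2$ in place of $\epsilon$, choose finitely many waves $h$, regarded as functions on $\R^n$, such that every point of $I$ is within $\epsilon/4$ of the mean of one of them. There are $M,\kappa>0$ such that each wave satisfies $|Rh|\leq M$ everywhere and $R_1h\leq-\kappa$ on $\{\epsilon/2\leq h\leq1-\epsilon/2\}$. Let $f_0\in C_c^\infty(\R^n)$ satisfy \eqref{e:f0}, let $U$ be an open ball containing its support, and put
$$
    M'=(6n^{3/2}+1)M,\qquad\gamma=\min\Bigl\{\frac1{3\sqrt n},\frac\kappa M\Bigr\},\qquad r=\|Rf_0\|_\infty+\frac{M'}{2\gamma}+M'+1.
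$$
Write $G(f)=\{f\in I\}$. We call $f\in C_c^\infty(U)$ admissible if
$$
    -\epsilon<f<1+\epsilon,\qquad\|Rf\|_\infty<r+M',\qquad|Rf|<r\ \text{ on }G(f).
$$
In particular, $f_0$ is admissible. We claim that for every admissible $f$ there is an admissible $f^*$ with
\begin{equation}\label{e:step}
    |G(f^*)|\leq\tfrac12|G(f)|\qquad\text{and}\qquad|\{f^*\neq f\}|\leq\tfrac98|G(f)|.
\end{equation}

The theorem follows from the claim. Indeed, iteration gives admissible functions $f_k$ with $|G(f_k)|\leq2^{-k}\epsilon/4$. By the Borel--Cantelli lemma, for a.e.\ $x$ the sequence $f_k(x)$ is eventually constant, with value outside $I$. Its limit $f$ is within $\epsilon$ of $\chi_E$, where $E=\{f>1/2\}$, and $|E\triangle E_0|\leq(1+\frac94)\epsilon/4<\epsilon$. Since $f_k\to f$ in $L^2$, we have $|Rf|\leq r+M'$ a.e.

To prove the claim, let $G=G(f)$. This set is compact, and we may assume that $|G|>0$. Choose $0<\delta<\epsilon/16$ such that $|Rf|<r-4\delta$ on $G$ and $\|Rf\|_\infty<r+M'-4\delta$. Let $O$ be open with $G\subset O\subset U$ and $|O|\leq\frac98|G|$. By the Vitali covering theorem, we can cover all of $G$, except for a set of measure at most $|G|/16$, by finitely many disjoint closed cubes $Q\subset O$ with the following properties. The center $x_Q$ lies in $G$. Both $f$ and $Rf$ oscillate by less than $\delta$ on $Q$. Finally, $Y_Q:=Rf(x_Q)=|Y_Q|e_Q$, where $e_Q$ is a unit vector along a main diagonal of $Q$.

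Enlarge the cubes slightly to disjoint open cubes $Q^*\subset O$ with the same bound on the oscillation and with $\sum|Q^*\setminus Q|\leq|G|/32$. For each of the $2n$ faces $S$ of $Q$, choose a point $x_S\in S$ and the unit normal $\nu_S$ with $\nu_S\cdot e_Q=n^{-1/2}$.

We make two corrections in each cube. The first one has small amplitude, and it decreases $|Rf|$ near $\partial Q$, where the wave will be cut off. For a large integer $K$, let
$$
    \zeta(y)=\frac{3\sqrt nM}{K}\sum_{k=1}^K\frac{2^ky}{1+4^ky^2},\qquad\text{so that}\qquad H\zeta(y)=-\frac{3\sqrt nM}{K}\sum_{k=1}^K\frac1{1+4^ky^2}.
$$
The first sum is bounded by $4$ in absolute value, so we can fix $K$ with $2n\|\zeta\|_\infty<\delta$. Note that $\hat\zeta\in L^1(\R)$. Take $\eta_Q\in C_c^\infty(Q^*)$ with $\chi_Q\leq\eta_Q\leq1$, and set
$$
    \phi_Q(x)=\eta_Q(x)\sum_S\zeta\bigl(N\nu_S\cdot(x-x_S)\bigr),\qquad D_Q(x)=\eta_Q(x)\sum_S\nu_S\,H\zeta\bigl(N\nu_S\cdot(x-x_S)\bigr).
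$$
By Lemma~\ref{lem:osc}, we can fix $N$ such that $\sum_Q\|R\phi_Q-D_Q\|_\infty<\delta$. Since $H\zeta\leq0$, the function $\rho_Q=-D_Q\cdot e_Q$ satisfies
\begin{equation}\label{e:rho}
    |D_Q|\leq\sqrt n\,\rho_Q\leq6n^{3/2}M,\qquad\rho_Q\geq3M\ \text{ on }\partial Q.
\end{equation}
We can therefore choose $a_Q\in C_c^\infty(\operatorname{int}Q)$ with $0\leq a_Q\leq1$, such that $a_Q=1$ on $Q\cap\{\rho_Q\leq2M\}$ and $\sum|Q\cap\{a_Q<1\}|\leq|G|/32$.

For the second correction, let $h_Q$ be one of our waves whose mean $m_Q$ is within $\epsilon/4$ of $f(x_Q)$, rotated so that its first coordinate direction becomes $e_Q$. Define
$$
    f^*(x)=f(x)+\sum_Q\Bigl(\phi_Q(x)+a_Q(x)\bigl(h_Q(N'x)-m_Q\bigr)\Bigr),
$$
and
$$
    D(x)=\sum_Q\bigl(D_Q(x)+a_Q(x)(Rh_Q)(N'x)\bigr).
$$
Then $|D|\leq M'$. By Lemma~\ref{lem:osc}, we have $\|Rf^*-Rf-D\|_\infty<2\delta$ when $N'$ is large. We may also assume that the set
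$$
    \Gamma_Q=\{x\in Q:\epsilon/2\leq h_Q(N'x)\leq1-\epsilon/2\}
$$
has measure at most $|Q|/4$ for every $Q$.

Outside the cubes $Q^*$, we have $f^*=f$ and $|Rf^*-Rf|<2\delta$, so the conditions for admissibility hold there. On $Q^*$,
$$
    \bigl|f^*-(1-a_Q)m_Q-a_Qh_Q(N'\,\cdot)\bigr|<\frac\epsilon4+2\delta<\frac\epsilon2,\qquad|Rf^*-Y_Q-D|<3\delta.
$$
Hence $-\epsilon<f^*<1+\epsilon$ and $|Rf^*|<r+M'-\delta$ on $Q^*$. Moreover, $G(f^*)\cap\{a_Q=1\}\subset\Gamma_Q$. Thus
$$
    |G(f^*)|\leq\Bigl(\frac1{16}+\frac1{32}+\frac1{32}+\frac9{32}\Bigr)|G|<\frac12|G|,
$$
and \eqref{e:step} holds, since $f^*=f$ outside $O$.

It remains to bound $|Rf^*|$ at a point of $G(f^*)\cap Q^*$. By \eqref{e:rho} and the choice of $a_Q$, we have at such a point
\begin{align*}
    D\cdot e_Q&=-\rho_Q, & |D|&\leq\sqrt n\,\rho_Q &&\text{if }a_Q=0,\\
    D\cdot e_Q&\leq-\rho_Q/2, & |D|&\leq\tfrac32\sqrt n\,\rho_Q &&\text{if }0<a_Q<1,\\
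    D\cdot e_Q&\leq-\rho_Q-\kappa, & |D|&\leq\sqrt n\,\rho_Q+M &&\text{if }a_Q=1.
\end{align*}
In every case $D\cdot e_Q\leq-\gamma|D|$, and so
$$
    |Y_Q+D|^2\leq|Y_Q|^2-|D|\bigl(2\gamma|Y_Q|-M'\bigr).
$$
If $2\gamma|Y_Q|\geq M'$, this gives $|Y_Q+D|\leq|Y_Q|<r-4\delta$. Otherwise, $|Y_Q+D|\leq M'/(2\gamma)+M'\leq r-1$. In both cases $|Rf^*|<r$, so $f^*$ is admissible.
\end{proof}

\begin{rem}
(i) After a dilation, the examples in Theorems~\ref{thm:sharp} and~\ref{thm:gap} can be periodized, so the same phenomena occur on $\T^n$. The bound for $Rf$ must deteriorate as $f$ approaches an indicator function. Indeed, in the notation of Theorem~\ref{thm:global}, if $0\leq f\leq1$ and $\|f-\chi_E\|_1\leq\epsilon v$ with $v>0$, then \eqref{e:stable} gives $\|Rf\|_\infty^2\geq c\log(1/\epsilon)-C$.

(ii) Our results determine the critical order of growth, but not the critical constant. Theorem~\ref{thm:sharp} shows that $\lambda_n\geq\pi^2/2$ in Theorem~\ref{thm:local} when $n\geq2$. We do not know the smallest admissible value, or whether it stays bounded as $n\to\infty$. We also do not know whether a nonconstant function on $\T^n$ with only three values can have bounded Riesz transforms.
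\end{rem}

\end{document}
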